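\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\RR{\mathbb R}
\def\EE{\mathsf E}
\def\PP{\mathsf P}
\def\eps{\varepsilon}
\def\one{\mathbf 1}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{\textbf{Integral equations for Rost's reversed barriers:\\ an elementary proof}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
De Angelis and Kitapbayev showed that, for an atom-less target law, a system of Volterra
equations determines the boundaries of Rost's reversed barrier among left-continuous monotonic
functions. We give a short proof of their theorem which needs no optimal stopping, no smooth fit
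and no change-of-variable formula. The equations come from splitting the local time at the
embedding time. Uniqueness comes from the semigroup property of the Gaussian kernel.
\end{abstract}

\noindent\textbf{MSC2020:} 60G40, 60J65, 60J55, 35R35, 45D05.
\vspace{8pt}

\noindent\textbf{Key words:} Skorokhod embedding, reversed barriers, Volterra equations, local
time, minimum principle.

\section{Introduction}

In Skorokhod's embedding problem one is handed a law $\mu$ and a Brownian motion $W$ with initial
law $\nu$, and looks for a stopping time $\sigma$ with $W_\sigma\sim\mu$. The solution that goes
back to Rost \cite{Rost} stops $W$ when it first leaves an interval $(-s_-(t),s_+(t))$ which widens
with time. Cox and Peskir \cite{CP} constructed the boundaries $s_\pm$ as limits of step functions.
De Angelis and Kitapbayev \cite[Thm.~2.3]{DK} then proved that, if $\mu$ has no atoms, $(s_+,s_-)$
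is the only left-continuous increasing solution of a system of nonlinear integral equations. The law
$\mu$ may be singular, it need not have moments, and the boundaries may jump. Our purpose is to give
a simpler proof of this result in the same generality.

The only earlier proof known to us is the original one. It starts from two substantial results of
De Angelis \cite{DeA}: the time-reversed barrier is the stopping set of an optimal stopping problem,
and the value function of that problem has a continuous time derivative. Smooth fit is established
next, and a double mollification produces an It\^o--Tanaka formula in time and space, from which the
equations follow. For uniqueness, a martingale made of integrated local times is attached to a
competing solution and is analysed path by path at four different stopping times.

None of these tools is needed here. We show directly that the left-hand side of the equations is
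the expected local time of the stopped process $W_{\cdot\wedge\sigma}$ at a boundary point. It
vanishes because the stopped process has not yet been there. For uniqueness we subtract the heat
potentials of two solutions and use the Chapman--Kolmogorov identity over a short time step, once
to get a minimum principle and once to compare two Gaussian densities. No stochastic process is
attached to the competing solution. From the literature on embeddings we take only the existence of
the barrier, without which the theorem could not be stated.

Several ideas are borrowed. Splitting the local time at the embedding time is how Gassiat,
Mijatovi\'c and Oberhauser \cite{GMO} derive an integral equation for Root's barrier, and it is a
time-integrated form of the classical first-passage decomposition (see \cite{Pe02}). Ekstr\"om and
Janson \cite{EJ} likewise use first-passage methods to derive an equation for the inverse
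first-passage problem. The order of the four comparisons in our uniqueness proof is due to Peskir
\cite{Pe05}, and it is also followed in \cite{CS} and \cite{DK}; the simplification lies in how they
are proved. Comparison for the heat equation is used in \cite{GMO}, along with viscosity theory, to
obtain uniqueness for continuous Root barriers. Our Lemma~\ref{lem:min} is the classical parabolic
minimum principle, phrased so that jumps of the boundaries need no attention. Finally, nearby mass
is weighed against distant mass over a short time, for another purpose, in the proof of
\cite[Thm.~3.2]{DeA}.

Section~\ref{sec:sett} fixes the notation and states the theorem, and Section~\ref{sec:proof}
contains the whole proof.

\section{Setting, background and main result}\label{sec:sett}

Let $\mu$ and $\nu$ be probability measures on $\RR$, with $\mu$ atom-less, and put
$a_+:=\sup\supp\nu$ and $a_-:=-\inf\supp\nu$. As in \cite{DK} we choose the origin so that
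$a_\pm\ge0$ and we assume $\mu((-a_-,a_+))=0$. Thus
\[
\hat b_+:=\sup\{b\ge0:\mu([0,b])=0\}\ge a_+,\qquad
\hat b_-:=\sup\{b\ge0:\mu([-b,0])=0\}\ge a_-,
\]
and one of $\hat b_\pm$ may be infinite. This is condition (D.1) of \cite{DK}, whose condition (D.2)
is automatic in the absence of atoms. The word \emph{increasing} is meant in the weak sense.

Let $W$ be a Brownian motion with $W_0\sim\nu$ under $\PP$ and $W_0=x$ under $\PP_x$. The next
result serves to define $s_\pm$. Its uniqueness part will not be used.

\begin{theorem}[{Cox \& Peskir \cite[Thm.~1, Rem.~2, Thm.~10]{CP}}]\label{thm:CP}
There is exactly one couple of left-continuous increasing functions
$s_\pm:(0,\infty)\to[0,\infty]$ for which
\[
\sigma:=\inf\{t>0: W_t\notin C_t\},\qquad C_t:=\big(-s_-(t),s_+(t)\big),
\]
is $\PP$-a.s.\ finite and satisfies $W_\sigma\sim\mu$.
\end{theorem}

We set $s_\pm(0):=s_\pm(0+)$, write $L^y$ for the local time of $W$ at $y$, and let
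\[
p_t(z):=\frac{1}{\sqrt{2\pi t}}\,e^{-z^2/(2t)}\quad(t>0),\qquad
g(t,z):=\int_0^{t\vee0}p_\theta(z)\,d\theta\quad(t\in\RR).
\]
Besides the strong Markov property we use the following textbook facts (see \cite{RY}).
\begin{itemize}
\item[(B.1)] Let $W$ start in an open interval and let $t>0$. With positive probability $W$ stays in
the interval up to time $t$. With positive probability it reaches any given point of the interval
before time $t$ and before leaving the interval.
\item[(B.2)] $L^y$ is a continuous additive functional which grows only when $W=y$. For $t>0$ one has
$L^y_t>0$, $\PP_y$-a.s., and $\EE_xL^y_t=g(t,x-y)$.
\end{itemize}

Fix $T>0$. We call $r=(r_+,r_-)$ an \emph{admissible couple} if $r_\pm:[0,T]\to[0,\infty]$ are
left-continuous and increasing, $r_\pm(0)=\hat b_\pm$, and neither function jumps to infinity across
mass of $\mu$, that is
\begin{equation}\label{eq:J}
r_\pm(t)<\infty=r_\pm(t+)\quad\Longrightarrow\quad\mu\big(\{y:\pm y>r_\pm(t)\}\big)=0,
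\qquad t\in[0,T).
\end{equation}
The sections and the generalised inverse of such a couple are
\[
I^r_t:=\{y\in\RR:-r_-(t)\le y\le r_+(t)\},\qquad
\varphi^r(y):=T\wedge\inf\{t\in[0,T]:y\in I^r_t\}.
\]
Observe that $\nu(I^r_t)=1$ for every $t$. We can now state the theorem of De Angelis and Kitapbayev.

\begin{theorem}\label{thm:main}
For every $T>0$ the couple $s=(s_+,s_-)$ is admissible, and it is the only admissible couple $r$
such that
\begin{equation}\label{eq:IE}
\int_t^T\int_{I^r_{T-u}}p_{u-t}\big(\pm r_\pm(T-t)-y\big)\,(\nu-\mu)(dy)\,du=0,\qquad t\in[0,T),
\end{equation}
each of the two equations being imposed whenever its boundary point is finite.

The functions $s_\pm$ are strictly increasing as long as they are finite. For every admissible couple
with this property, and so for $r=s$, the system \eqref{eq:IE} is equivalent to
\begin{equation}\label{eq:IE2}
\int_\RR\one_{\{\varphi^r(x)>\varphi^r(y)\}}\,\EE_xL^y_{\varphi^r(x)-\varphi^r(y)}\,(\nu-\mu)(dy)=0,
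\qquad x\in\RR.
\end{equation}
\end{theorem}

\begin{remark}
We have spelled out two conventions on infinite values which are tacit in \cite{DK}.

(a) Condition \eqref{eq:J} is empty for a finite boundary. It is also empty for a boundary which is
identically infinite, as happens when $\mu$ lives on a half-line. Its role is to let us include
barriers with a boundary that jumps to infinity, and it cannot be dropped: the couple equal to $s$ on
$[0,t_0]$ and to $+\infty$ afterwards solves \eqref{eq:IE} for any $t_0$. In \cite{DK}, Step~3 of the
uniqueness proof selects a point beyond the competing boundary, and so takes that boundary to be finite.

(b) The inverse $\varphi$ used in \cite{DK} is not truncated, and $\varphi^s=T\wedge\varphi$ by strict
monotonicity. Since $T$ is arbitrary, \eqref{eq:IE2} holds for $\varphi$ at every $x$ with
$\varphi(x)<\infty$. Where $\varphi(x)=\infty$ the untruncated expectations are infinite, and the
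truncation gives the identity its meaning.
\end{remark}

\section{Proof of the main theorem}\label{sec:proof}

We work in forward time on the strip $S:=[0,T]\times\RR$. To an admissible couple $r$ we associate
\begin{equation}\label{eq:U}
U^r(t,x):=\int_0^t\int_{I^r_\theta}p_{t-\theta}(x-y)\,(\nu-\mu)(dy)\,d\theta
=\int_\RR g\big(t-\varphi^r(y),x-y\big)\,(\nu-\mu)(dy),
\end{equation}
where the second equality is Fubini's theorem. The function $g$ is continuous, and for $t\le T$ we
have $0\le g(t,z)\le g(T,z)$, which is bounded and tends to $0$ as $|z|\to\infty$. By dominated
convergence $U^r$ is bounded and continuous on $S$, and it tends to $0$ as $|x|\to\infty$, uniformly
in $t$. Also $U^r(0,\cdot)=0$. Substituting $\theta=T-u$ and writing $t$ for $T-t$ turns
\eqref{eq:IE} into
\begin{equation}\label{eq:IE3}
U^r\big(t,\pm r_\pm(t)\big)=0\qquad\text{whenever $t\in(0,T]$ and $r_\pm(t)<\infty$},
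\end{equation}
while \eqref{eq:IE2} says that $U^r(\varphi^r(x),x)=0$ for all $x$.

The setting is symmetric under $x\mapsto-x$, so every statement about upper boundaries has a
counterpart for lower ones, which we use without further comment.

\subsubsection*{3.1~~Elementary properties of the boundaries}

\begin{lemma}\label{lem:bd}
The following hold.
\begin{itemize}
\item[(i)] Almost surely $\sigma>0$ and $W_\sigma\in\partial C_\sigma$. Moreover $\PP(\sigma>t)>0$
for all $t>0$.
\item[(ii)] If $0\le t'<t$ and $s_+(t)<\infty$, then $\mu\big((s_+(t'),s_+(t))\big)>0$. In particular
$s_+$ is strictly increasing while finite, and $s_+(t)>0$ for $t>0$.
\item[(iii)] The couple $s$ is admissible.
\end{itemize}
\end{lemma}

\begin{proof}
(i) On $\{\sigma=0\}$ we have $W_\sigma=W_0\in\supp\nu$ a.s., and $\mu(\supp\nu)=0$. Hence $\sigma>0$
a.s. Since $W_t\in C_t\subset C_\sigma$ for $0<t<\sigma$, the point $W_\sigma$ lies in the closure of
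$C_\sigma$. It does not lie in $C_\sigma$, for then $W_t\in C_\sigma\subset C_t$ would hold for all
$t\ge\sigma$ close to $\sigma$. For the last claim take $\eps>0$ with $\PP(\sigma>\eps)>0$. By (B.1),
given $\sigma>\eps$, the path stays in $C_\eps$ for any prescribed time with positive probability.

(ii) By monotonicity we may assume $t'>0$. Apply (B.1) at time $t'$ to the interval
$(-s_-(t'),\infty)$. With positive probability $\sigma>t'$ and $W$ goes on to reach $s_+(t)$ before
time $t$ without touching $-s_-(t')$. On this event $t'<\sigma\le t$ and
$W_\sigma=s_+(\sigma)\in[s_+(t'),s_+(t)]$. So $\mu$ charges this interval, and it does not charge the
endpoints.

(iii) By (i), $\mu$ is carried by the points $\pm s_\pm(t)$ with $t>0$. It therefore gives no mass to
the intervals $(s_+(t),s_+(t+))$, which proves \eqref{eq:J}, or to $(0,s_+(0))$, which proves
$s_+(0)\le\hat b_+$. By (ii), $s_+(t)\ge\hat b_+$ for all $t>0$, so $s_+(0)=\hat b_+$.
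\end{proof}

\subsubsection*{3.2~~A representation of the expected local time}

\begin{prop}\label{prop:rep}
For $(t,x)\in S$ we have $U^s(t,x)=\EE L^x_{t\wedge\sigma}\ge0$. If $t>0$, then $U^s(t,x)>0$ if and
only if $x\in C_t$. In particular $s$ solves \eqref{eq:IE3}.
\end{prop}

\begin{proof}
Fix $\theta\in(0,T]$. By Lemma~\ref{lem:bd}(i), $\sigma\le\theta$ implies $W_\sigma\in I^s_\theta$,
and $\sigma>\theta$ implies $W_\sigma\notin C_\theta$. The set $I^s_\theta\setminus C_\theta$ has at
most two points and $\mu$ has no atoms, so $\{\sigma\le\theta\}=\{W_\sigma\in I^s_\theta\}$ up to a
null set. The strong Markov property at $\sigma$ now gives
\begin{align*}
\EE\big[L^x_t-L^x_{t\wedge\sigma}\big]=\EE\,g(t-\sigma,x-W_\sigma)
&=\int_0^t\EE\big[\one_{\{\sigma\le\theta\}}\,p_{t-\theta}(x-W_\sigma)\big]\,d\theta\\
&=\int_0^t\int_{I^s_\theta}p_{t-\theta}(x-y)\,\mu(dy)\,d\theta.
\end{align*}
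Since $\nu(I^s_\theta)=1$, the last expression with $\nu$ in place of $\mu$ equals $\EE L^x_t$.
Subtracting, we find $U^s(t,x)=\EE L^x_{t\wedge\sigma}$.

Let $t>0$. The path stays in $C_t$ during $(0,t\wedge\sigma)$, so $L^x_{t\wedge\sigma}=0$ if
$x\notin C_t$. If $x\in C_t$, then by left-continuity $x\in C_{t'}$ for some $t'\in(0,t)$. By
Lemma~\ref{lem:bd}(i) and (B.1), with positive probability $\sigma>t'$ and $W$ goes on to reach $x$
before time $t$ without leaving $C_{t'}$. This visit occurs strictly before $t\wedge\sigma$, so
$\EE L^x_{t\wedge\sigma}>0$ by (B.2).
\end{proof}

\subsubsection*{3.3~~A minimum principle and uniqueness of the solution}

Let $r$ be admissible and put $D:=U^s-U^r$. Each of the functions $f=U^r$, $f=-U^r$ and $f=D$ has the
form
\[
f(t,x)=\int_0^t\int_\RR p_{t-\theta}(x-y)\,m_\theta(dy)\,d\theta,
\]
where the $m_\theta$ are signed measures of total variation at most $2$. We call $m$ the
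\emph{source} of $f$. In $D$ the terms in $\nu$ cancel, so its source is
\begin{equation}\label{eq:source}
m_\theta=\big(\one_{I^r_\theta}-\one_{I^s_\theta}\big)\,\mu.
\end{equation}
For all three functions the Chapman--Kolmogorov identity yields, for $0<h\le t$,
\begin{equation}\label{eq:CK}
f(t,x)=\int_\RR p_h(x-z)f(t-h,z)\,dz+\int_0^h\int_\RR p_\theta(x-y)\,m_{t-\theta}(dy)\,d\theta.
\end{equation}
For $\delta>0$ write $Q_\delta(t,x):=[t-\delta,t]\times[x-\delta,x+\delta]$. We say that $m\ge0$ on
this rectangle if the restriction of $m_\theta$ to $[x-\delta,x+\delta]$ is non-negative for every
$\theta\in[t-\delta,t]$.

\begin{lemma}\label{lem:min}
Let $f$ be one of the three functions above and let $K\subset S$ be closed. Suppose that for each
$(t,x)\in K$ with $f(t,x)<0$ there is a rectangle $Q_\delta(t,x)\subset K$ on which $m\ge0$. Then
$f\ge0$ on $K$.
\end{lemma}

\begin{proof}
Suppose not. Since $f$ is continuous and vanishes at infinity, for small $\eps>0$ the function
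$f(t,x)+\eps t$ attains a negative minimum over $K$, say at $(t,x)$. Then $f(t,x)<0$, and we take
$\delta$ from the hypothesis. By minimality,
\[
f(t-h,z)\ge f(t,x)+\eps h\qquad\text{for $0<h\le\delta$ and $|z-x|\le\delta$}.
\]
As $f$ is bounded and $\int_{|z|>\delta}p_h(z)\,dz=o(h)$, the first term on the right of
\eqref{eq:CK} is at least $f(t,x)+\eps h-o(h)$ as $h\downarrow0$. The second is at least
$-2\int_0^hp_\theta(\delta)\,d\theta$, which is also $o(h)$. Hence $\eps h\le o(h)$, which is absurd.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemma~\ref{lem:bd} and Proposition~\ref{prop:rep}, the couple $s$ is admissible, is strictly
increasing while finite, and solves \eqref{eq:IE3}. Let $r$ be any admissible solution of
\eqref{eq:IE3}.
\vspace{6pt}

\emph{Step 1: $U^r(t,x)=0$ for $x\notin I^r_t$.}
The set $K:=\{(t,x)\in S:x\ge r_+(t)\}$ is closed, because $r_+$ is increasing and left-continuous.
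If $(t,x)\in K$ and $U^r(t,x)\ne0$, then $t>0$, and $x>r_+(t)$ by \eqref{eq:IE3}. As $r_+$ is
increasing, a small rectangle $Q_\delta(t,x)$ lies strictly above the graph of $r_+$. It is thus
contained in $K$ and the source of $U^r$ vanishes on it. Lemma~\ref{lem:min}, applied to $U^r$ and to
$-U^r$, gives $U^r=0$ on $K$.
\vspace{6pt}

\emph{Step 2: $D\ge0$.}
If $D(t,x)<0$, then $t>0$ and by continuity $U^r>U^s\ge0$ on some $Q_\delta(t,x)\subset S$. By Step~1
every point $(\theta,y)$ of this rectangle has $y\in I^r_\theta$, so the source \eqref{eq:source} is
non-negative there. Apply Lemma~\ref{lem:min} with $K=S$.
\vspace{6pt}

\emph{Step 3: $r_\pm\le s_\pm$.}
Suppose first that $s_+(t)<r_+(t)<\infty$ for some $t$, necessarily positive. By left-continuity there
are $0<t_0<t_1<t$ with $r_+(t_0)>s_+(t)$. Put
\[
x:=r_+(t_1),\qquad b:=s_+(t_1),\qquad A:=\big(b,s_+(t)\big)\subset(b,x).
\]
Lemma~\ref{lem:bd}(ii) gives $b>0$ and $\mu(A)>0$. For $\theta\in[t_0,t_1]$ we have
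$A\subset(s_+(\theta),r_+(\theta))$, so the source \eqref{eq:source} satisfies
$m_\theta\ge(\one_A-\one_{(-\infty,0)})\mu$. Moreover $D(t_1,x)=0$, by \eqref{eq:IE3} and
Proposition~\ref{prop:rep}. Using $D\ge0$ in \eqref{eq:CK} at the point $(t_1,x)$, we obtain
\[
0\ge\int_0^h\big[\mu(A)\,p_\theta(x-b)-p_\theta(x)\big]\,d\theta,\qquad0<h\le t_1-t_0.
\]
But $0<x-b<x$, so $p_\theta(x)/p_\theta(x-b)\to0$ as $\theta\downarrow0$ and the integrand is strictly
positive for small $\theta$. This contradiction shows that $r_+\le s_+$ wherever $r_+$ is finite.

Suppose next that $s_+(t)<r_+(t)=\infty$. Then $r_+(0)=s_+(0)$ is finite, and we let
$t_*:=\sup\{\theta:r_+(\theta)<\infty\}\le t$. The finite case and left-continuity give
$r_+(t_*)\le s_+(t_*)<\infty$, so $t_*<t$. Now \eqref{eq:J} yields $\mu((s_+(t_*),\infty))=0$, against
Lemma~\ref{lem:bd}(ii).
\vspace{6pt}

\emph{Step 4: $r_\pm\ge s_\pm$.}
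By Step~3 the source \eqref{eq:source} is non-positive, so $U^s\le U^r$. If $t>0$ and $r_+(t)<\infty$,
then $U^s(t,r_+(t))\le0$ by \eqref{eq:IE3}, and Proposition~\ref{prop:rep} gives $r_+(t)\notin C_t$.
Since $r_+(t)\ge0>-s_-(t)$, this means $r_+(t)\ge s_+(t)$. We conclude that $r=s$.
\vspace{6pt}

It remains to treat \eqref{eq:IE2}. Let $x\in\RR$ and $t=\varphi^s(x)$. If $t>0$ then $x\notin C_t$,
since otherwise left-continuity would put $x$ in $C_{t'}$ for some $t'<t$. Hence
$U^s(\varphi^s(x),x)=0$ for all $x$. As \eqref{eq:IE} forces $r=s$, it implies \eqref{eq:IE2}.
Conversely, if $r_\pm$ are strictly increasing while finite, then $\varphi^r(\pm r_\pm(t))=t$ whenever
$t\in(0,T]$ and $r_\pm(t)<\infty$. At these points \eqref{eq:IE2} is exactly \eqref{eq:IE3}.
\end{proof}

\end{document}
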